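\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Topology and Minkowski inequalities for positive spectrum]{Topology and Minkowski inequalities in higher codimension for manifolds with positive spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A large bottom spectrum, relative to a lower bound of the Ricci curvature, is known to restrict the ends and the compact hypersurfaces of a complete manifold $M^n$. We extend this to all dimensions $k>\frac{n+1}{2}$. If the $k$-th intermediate Ricci curvature is at least $-k$, the bottom spectrum exceeds $(k-1)(n-k)$, and unit balls do not collapse, then $M$ has the homotopy type of a complex of dimension at most $k-1$. The threshold is optimal, and a splitting theorem holds when it is attained. Under slightly stronger assumptions, the volume of every closed $k$-dimensional submanifold is bounded by a multiple of its total mean curvature.
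\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a complete connected Riemannian manifold. Its bottom spectrum is
$$
\lambda_1(M)=\inf_{\phi\in C_0^\infty(M)\setminus\{0\}}\frac{\int_M|\nabla\phi|^2}{\int_M\phi^2}.
$$
When $\Ric\geq-(n-1)$, Cheng's theorem \cite{C} gives $\lambda_1(M)\leq\frac{(n-1)^2}{4}$. One may then write
$$
\lambda_1(M)=\delta\,(n-1-\delta),\qquad \delta=\delta(M)=\frac{n-1}{2}+\sqrt{\frac{(n-1)^2}{4}-\lambda_1(M)}.
$$
A basic problem is to describe the manifolds for which $\lambda_1(M)$ is large. After the work of Witten-Yau \cite{WY}, Cai-Galloway \cite{CG} and X. Wang \cite{W1} on conformally compact manifolds, the following was proved in \cite{LW1}.

\begin{theorem}[Li-Wang]\label{LW}
If $n\geq3$, $\Ric\geq-(n-1)$ and $\lambda_1(M)\geq n-2$, then either $M$ has only one end of infinite volume, or $M=\mathbb{R}\times N$ with $N$ compact and $g=dt^2+\cosh^2t\,g_N$.
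\end{theorem}

A large bottom spectrum also forces compact hypersurfaces to be curved \cite{MW}.

\begin{theorem}[Munteanu-Wang]\label{MW}
If $n\geq5$, $\Ric\geq-(n-1)$ and $\lambda_1(M)\geq\left(\frac{n-2}{n-1}\right)^2(2n-3)$, then every compact smooth domain $\Omega$ satisfies
$$
\frac23\sqrt n\,\lambda_1(M)\,\Vol(\Omega)\leq\int_{\partial\Omega}|H|^{\frac{2n-3}{n-1}}.
$$
\end{theorem}

Both results come from the Bochner formula for harmonic functions, and both concern codimension one. Much more is known for a hyperbolic manifold $\mathbb{H}^n/\Gamma$. By Sullivan's formula \cite{S}, $\delta(M)$ is then the larger of $\frac{n-1}{2}$ and the critical exponent $\delta_\Gamma$, and the latter controls the homology in all high degrees \cite{K}.

\begin{theorem}[Kapovich]\label{Kap}
If $\Gamma$ is a discrete torsion free group of isometries of $\mathbb{H}^n$ without parabolic elements, then $H_j(\mathbb{H}^n/\Gamma)=0$ for $j>\delta_\Gamma+1$.
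\end{theorem}

Earlier vanishing and rigidity results for hyperbolic manifolds are in \cite{I,W2,CP}. Kapovich's proof uses the volume contracting maps of Besson, Courtois and Gallot \cite{BCG}. Connell, McReynolds and S. Wang \cite{CMW} replaced these maps by a gradient flow, and obtained linear isoperimetric inequalities and Morse theoretic bounds for nonpositively curved manifolds. All of these arguments use an upper bound for the curvature.

We show that the same picture holds under a lower bound. Write $\Ric_k\geq-k$ if
$$
K(e,e_1)+\dots+K(e,e_k)\geq-k
$$
for all orthonormal vectors $e,e_1,\dots,e_k$, where $K$ is the sectional curvature. This condition weakens as $k$ grows. It reads $K\geq-1$ for $k=1$ and $\Ric\geq-(n-1)$ for $k=n-1$. A function is \emph{strictly $k$-convex} if its Hessian has positive trace on every tangent $k$-plane. We call $M$ \emph{noncollapsed} if $\inf_x\Vol(B_x(1))>0$.

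\begin{theorem}\label{A}
Let $\frac{n+1}{2}<k\leq n-1$. Let $(M^n,g)$ be complete and noncollapsed, with $\Ric_k\geq-k$ and
$$
\lambda_1(M)>(k-1)(n-k).
$$
Then $M$ admits a smooth strictly $k$-convex exhaustion function. In particular, $M$ has the homotopy type of a CW complex of dimension at most $k-1$, and it is exhausted by compact domains $D$ with $\pi_j(M,M\setminus D)=0$ for $j\leq n-k$.
\end{theorem}

For $k=n-1$, the curvature condition and the threshold are those of Theorem \ref{LW}. No hypothesis can be dropped. If $N^k$ is a closed hyperbolic manifold and $\rho$ is the distance to a point of $\mathbb{H}^{n-k}$, then
\begin{equation}\label{tube}
g=g_{\mathbb{H}^{n-k}}+\cosh^2\rho\;g_N
\end{equation}
is a noncollapsed hyperbolic metric on $\mathbb{H}^{n-k}\times N$. Its bottom spectrum is $(k-1)(n-k)$ for $k\geq\frac{n+1}{2}$, and is maximal for smaller $k$. So the threshold and the range of $k$ are optimal. The cusp $dt^2+e^{2t}g_{T^{n-1}}$ has maximal bottom spectrum, so collapsing must be excluded. Finally, by Lee's theorem \cite{Lee}, the anti-de Sitter Schwarzschild metric on $\mathbb{R}^2\times S^{n-2}$ is Einstein with maximal bottom spectrum. Hence a bound on the Ricci curvature alone does not suffice when $k<n-1$.

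For sectional curvature, the result takes the form of Theorem \ref{Kap}.

\begin{corollary}\label{sec}
A complete noncollapsed manifold with $K\geq-1$ has the homotopy type of a CW complex of dimension at most $\delta(M)+1$. If $\lambda_1(M)=\frac{(n-1)^2}{4}$, this dimension is at most $\frac{n+1}{2}$.
\end{corollary}

The case $k=n-1$ also gives information on the smooth structure. For example, a conformally compact Einstein four-manifold with nonnegative scalar curvature at infinity can be built without $3$-handles, see Corollary \ref{PE}.

Our second result is a Minkowski type inequality in higher codimension. It involves the first power of the mean curvature vector $H$, and it needs no convexity, embeddedness or noncollapsing.

\begin{theorem}\label{B}
Let $\frac{n+1}{2}<k\leq n-1$. Let $(M^n,g)$ be complete, with $\Ric_{k-1}\geq-(k-1)$ and
$$
\varepsilon_k:=\frac{\lambda_1(M)}{k-\frac{9}{10}}-(n-k)>0.
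$$
Then every compact immersed submanifold $\Sigma^k$ satisfies
\begin{equation}\label{Mink}
\varepsilon_k\,\Vol(\Sigma)\leq\Vol(\partial\Sigma)+\int_\Sigma|H|.
\end{equation}
If moreover $M$ is noncollapsed and $\partial\Sigma=\emptyset$, then $\Sigma$ is a boundary and
\begin{equation}\label{Fill}
\varepsilon_k^2\;\mathrm{FillVol}(\Sigma)\leq\int_\Sigma|H|.
\end{equation}
\end{theorem}

Here $\mathrm{FillVol}(\Sigma)$ is the infimum of the volumes of Lipschitz chains with boundary $\Sigma$. The coefficients are in $\mathbb{Z}$ if $\Sigma$ is oriented and in $\mathbb{Z}_2$ otherwise. For hypersurfaces, the spectral condition is $\lambda_1(M)>n-\frac{19}{10}$. This is weaker than the one in Theorem \ref{MW} and allows $n=4$, but our curvature assumption is stronger. The example (\ref{tube}) shows that $\frac9{10}$ cannot be replaced by any number larger than $1$. We do not know whether it can be replaced by $1$, and we do not claim that $\varepsilon_k$ is the best constant.

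Inequality (\ref{Mink}) may be compared with the Michael-Simon inequalities of Brendle \cite{Br} and Ma-Wu \cite{MaWu} in nonnegative curvature, where the asymptotic volume ratio plays the role of $\lambda_1(M)$. For other inequalities of Minkowski or Willmore type without convexity, see \cite{BFM,JY,LL}.

We now turn to the threshold itself. The formula (\ref{tube}) makes sense on any Euclidean vector bundle of rank $n-k$ with a metric connection over a closed Riemannian manifold $N^k$. The fibers carry the hyperbolic metric, and the horizontal spaces are orthogonal to them and carry $\cosh^2\rho\,g_N$. We call such a manifold a \emph{hyperbolic tube} over $N$.

\begin{theorem}\label{Split}
Let $\frac{n+1}{2}\leq k\leq n-1$. Let $(M^n,g)$ be complete, with $\Ric_k\geq-k$ and $\lambda_1(M)\geq(k-1)(n-k)$.
\begin{enumerate}
\item If $M$ contains a closed immersed minimal submanifold of dimension at least $k$, then its image $N$ is a totally geodesic submanifold of dimension $k$, and $M$ is a hyperbolic tube over $N$.
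\item Suppose that $k>\frac{n+1}{2}$, and that $M$ has bounded sectional curvature and positive injectivity radius. Then either $H_j(M,\mathbb{Z})=0$ for all $j\geq k$, or $M$ is a hyperbolic tube over a closed $k$-manifold.
\end{enumerate}
\end{theorem}

Let us outline the proofs. The spectral assumption provides a positive function $v$ with $\Delta v\leq-\lambda v$. This controls only the full trace of the Hessian. To control partial traces, we pass to
$$
u(x)=\max_{y\in M}\left\{-\frac1a\ln v(y)-\ln\cosh d(x,y)\right\}.
$$
Given a $k$-plane at $x$, we move $x$ and the maximum point $y$ together along that plane, and we move $y$ alone in the other $n-k$ directions. In the sum of these second variations, the Hessian of $v$ enters only through $\Delta v$. The result is a lower bound for the trace of $\nabla^2u$ on the plane, and the weight $\ln\cosh d$ makes it exact on the model (\ref{tube}).

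Several ingredients have appeared before. Sup-convolutions are known to propagate Laplacian bounds under a lower Ricci bound, see \cite{MS}. The variation fields are those of Heintze and Karcher \cite{HK}. The Morse theory of $k$-convex functions was developed for positive curvature by Sha \cite{Sha}, Wu \cite{Wu} and Shen \cite{Shen}. In the last section we use White's maximum principle for closed sets \cite{Wh}, and the duality of Harvey and Lawson \cite{HL} between convex functions and minimal currents.

Section 2 contains the construction of $u$ and the proof of Theorem \ref{A}. Theorem \ref{B} is proved in Section 3 and Theorem \ref{Split} in Section 4.

\section{Convex exhaustion}

From now on, $(M^n,g)$ is complete, $2\leq k\leq n-1$ and $\Ric_k\geq-k$. In particular, $\Ric\geq-(n-1)$. We denote by $r$ the distance to a fixed point, and set
$$
c(x,y)=\ln\cosh d(x,y).
$$
The letter $P$ always stands for a tangent $k$-plane, $\tr_P$ for the trace over $P$, and $\nabla^P$ for the projection of the gradient to $P$.

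The function $c(\cdot,y)$ is $1$-Lipschitz. As a smooth increasing function of $d^2(\cdot,y)$, it is locally semiconcave, uniformly for $y$ in a compact set. By Alexandrov's theorem, a locally semiconvex function is twice differentiable almost everywhere. Its distributional Hessian is the sum of this pointwise Hessian and a nonnegative singular measure.

The following second variation estimate underlies all our results.

\begin{lemma}\label{key}
Let $\psi$ be $C^2$ near $y$, and suppose that $\psi-c(x,\cdot)$ has a local maximum at $y$. Put
$$
d=d(x,y),\qquad t=\tanh d,\qquad \sigma=\frac{1}{\cosh d}=\sqrt{1-t^2}.
$$
Then there exist a smooth map $Y$ and a $C^2$ function $\phi$, both defined near $x$, such that $Y(x)=y$ and
$$
\phi(x')\leq\psi(Y(x'))-c(x',Y(x')),
$$
with equality at $x'=x$. Moreover, $|\nabla\phi(x)|=|\nabla\psi(y)|=t$, and for every $P\subset T_xM$,
\begin{equation}\label{k1}
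\tr_P\nabla^2\phi\geq k-\frac{n-t^2-\Delta\psi(y)}{\sigma^2}-C\,|\nabla^P\phi|^2.
\end{equation}
Here $C=1+\Lambda(1+d)$, where $\Lambda\geq0$ is any number with $\Ric_{k-1}\geq-(k-1)-\Lambda$ on the closed ball of radius $d$ about $x$. If $\Lambda=0$, then the term $C|\nabla^P\phi|^2$ may be replaced by $(1-\sigma)^2$.
\end{lemma}

\begin{proof}
If $d=0$, take $Y(x')=x'$ and $\phi=\psi$. Then $\nabla\psi=0$ and $g-\nabla^2\psi\geq0$ at $x$. Hence $k-\tr_P\nabla^2\psi\leq n-\Delta\psi$, as required.

Let $d>0$, and let $\gamma:[0,d]\to M$ be a minimizing geodesic from $x$ to $y$. We identify the tangent spaces along $\gamma$ by parallel transport. Write $e=\gamma'$, let $\xi^\perp$ be the part of $\xi$ orthogonal to $e$, and define along $\gamma$ the quadratic form
$$
\mathcal{R}(\xi,\xi)=\langle R(\xi,e)e,\xi\rangle+|\xi^\perp|^2 .
$$
For small vectors $\xi$ and $\zeta$, set
$$
J(s)=\frac{\sinh(d-s)}{\sinh d}\,\xi^\perp+\frac{\sinh s}{\sinh d}\,\zeta^\perp ,
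$$
and let $\ell(\xi,\zeta)$ be the length of the curve
$$
s\mapsto\exp_{\gamma(s)}\left(J(s)+\left\langle\left(1-\tfrac sd\right)\xi+\tfrac sd\,\zeta,\,e\right\rangle e\right).
$$
Then $\ell$ is smooth and $\ell(\xi,\zeta)\geq d(\exp_x\xi,\exp_y\zeta)$. By the first and second variation formulas, up to terms of third order,
\begin{equation}\label{k2}
\ln\cosh\ell=\ln\cosh d+t\,\langle\zeta-\xi,e\rangle+\frac{\sigma^2}{2}\langle\zeta-\xi,e\rangle^2+\frac t2\,I,
\end{equation}
where, as $J''=J$,
$$
I=\langle J,J'\rangle\Big|_0^d-\int_0^d\mathcal{R}(J,J)\,ds.
$$

We first move $y$ alone. The function $\psi(\exp_y\zeta)-\ln\cosh\ell(0,\zeta)$ has a local maximum at $\zeta=0$. By (\ref{k2}), $\nabla\psi(y)=te$, and the form
$$
Q=g-t^2\,e\otimes e-\nabla^2\psi(y)
$$
satisfies
\begin{equation}\label{k3}
\sigma^{-2}Q\geq t\int_0^d\frac{\sinh^2s}{t^2}\,\mathcal{R}\,ds.
\end{equation}

Next we move both points. Define
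$$
Y(\exp_x\xi)=\exp_y(\xi/\sigma),\qquad
\phi(\exp_x\xi)=\psi(\exp_y(\xi/\sigma))-\ln\cosh\ell(\xi,\xi/\sigma).
$$
For $\zeta=\xi/\sigma$ we have $J=\cosh s\;\xi^\perp$. So (\ref{k2}) gives $\nabla\phi(x)=te$ and
\begin{align}
\nabla^2\phi(x)&=\frac{\nabla^2\psi(y)-t^2(g-e\otimes e)}{\sigma^2}-(1-\sigma)^2\,e\otimes e+t\int_0^d\cosh^2s\;\mathcal{R}\,ds\notag\\
&=g-\sigma^{-2}Q-(1-\sigma)^2\,e\otimes e+t\int_0^d\cosh^2s\;\mathcal{R}\,ds.\label{k4}
\end{align}
Take the trace over $P$, write $\tr_PQ=\tr Q-\tr_{P^\perp}Q$, and apply (\ref{k3}) on $P^\perp$. If $p$ denotes the length of the projection of $e$ to $P$, we obtain
\begin{equation}\label{k5}
\tr_P\nabla^2\phi\geq k-\frac{\tr Q}{\sigma^2}-(1-\sigma)^2p^2+t\,\mathcal{I}_P,
\end{equation}
where
\begin{equation}\label{IP}
\mathcal{I}_P=\int_0^d\left[\left(1-\frac{\sinh^2s}{\sinh^2d}\right)\tr_P\mathcal{R}+\frac{\sinh^2s}{t^2}\,\tr\mathcal{R}\right]ds.
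\end{equation}

The Ricci bound gives $\tr\mathcal{R}\geq0$. There are orthonormal vectors $e_1,\dots,e_k$ orthogonal to $e$ such that $P$ is spanned by $e_1,\dots,e_{k-1}$ and $pe+\sqrt{1-p^2}\,e_k$. Therefore
$$
\tr_P\mathcal{R}=(1-p^2)\sum_{i=1}^{k}\mathcal{R}(e_i,e_i)+p^2\sum_{i=1}^{k-1}\mathcal{R}(e_i,e_i)\geq-\Lambda p^2,
$$
and $\mathcal{I}_P\geq-\Lambda\,d\,p^2$. Finally, $\tr Q=n-t^2-\Delta\psi(y)$ and $|\nabla^P\phi|=tp$. Both forms of the estimate now follow from (\ref{k5}), since $(1-\sigma)^2\leq t^2$ and $d\leq t(1+d)$.
\end{proof}

We apply the lemma to the logarithm of a positive supersolution.

\begin{proposition}\label{U}
Let $v$ be smooth, with $\Delta v\leq-\lambda v$ and $v\geq c_0e^{-br}$ for some constants $c_0,b>0$. For $a>b$, put
$$
\psi=-\frac1a\ln v,\qquad u(x)=\max_{y\in M}\,\{\psi(y)-c(x,y)\},\qquad \varepsilon=\frac{\lambda}{a}-(n-k).
$$
Then $u\geq\psi$, and $u$ is $1$-Lipschitz and locally semiconvex. Let $u$ be twice differentiable at $x$, let $y$ be a maximum point, and let $t=\tanh d(x,y)$. Then $t=|\nabla\psi(y)|$ and
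\begin{equation}\label{u1}
\tr_P\nabla^2u\geq\frac{\varepsilon+(a+1-k)\,t^2}{1-t^2}-C(x)\,|\nabla^Pu|^2
\end{equation}
for all $P\subset T_xM$, where $C(x)$ is locally bounded. If $\Ric_{k-1}\geq-(k-1)$, then the term $C(x)|\nabla^Pu|^2$ may be replaced by $(1-\sqrt{1-t^2})^2$.
\end{proposition}

\begin{proof}
We have $\psi\leq\frac bar+\mathrm{const}$ and $c(x,y)\geq d(x,y)-\ln2$. Since $b<a$, the maximum is attained, and the maximum points stay in a compact set when $x$ does. So $u$ is $1$-Lipschitz and locally semiconvex. The choice $y=x$ shows that $u\geq\psi$.

The function $\phi$ of Lemma \ref{key} touches $u$ from below at $x$. Hence $\nabla u=\nabla\phi$ and $\nabla^2u\geq\nabla^2\phi$ there. The inequality for $v$ reads $\Delta\psi\geq\frac\lambda a+a|\nabla\psi|^2$, so that
$$
k(1-t^2)-n+t^2+\Delta\psi(y)\geq\varepsilon+(a+1-k)\,t^2 .
$$
The result follows from Lemma \ref{key}.
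\end{proof}

The spectral assumption is used to produce $v$.

\begin{lemma}\label{V}
Let $0<\lambda<\lambda_1(M)$ and $b>\frac{n-1}{2}$. There is a smooth function $v$ with $\Delta v\leq-\lambda v$ and $v\geq c_0e^{-br}$ for some $c_0>0$. If $M$ is noncollapsed, then $v\to0$ at infinity.
\end{lemma}

\begin{proof}
Choose a smooth $f$ with $e^{-br}\leq f\leq2e^{-br}$. By volume comparison, $f\in L^2(M)$. As $\lambda$ lies below the spectrum, the equation
$$
\Delta v+\lambda v=-f
$$
has a smooth solution $v\in W^{1,2}(M)$. Testing it against the negative part $v_-$ gives $\int_M|\nabla v_-|^2\leq\lambda\int_Mv_-^2$. Thus $v\geq0$.

Fix $y$ and let $m=e^{-b(r(y)+1)}$. On $B_y(1)$ we have $\Delta v\leq-m$, and $\Delta d^2(\cdot,y)\leq4n$ weakly. So $v-\frac{m}{4n}(1-d^2(\cdot,y))$ is superharmonic on this ball and nonnegative on its boundary. It follows that $v(y)\geq\frac{m}{4n}$.

For the last claim we recall the mean value inequality (see \cite{L}). If $\Ric\geq-(n-1)$, and $w\geq0$ satisfies $\Delta w\geq-\lambda w$ on $B_y(1)$, then
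$$
w^2(y)\leq\frac{C(n,\lambda)}{\Vol(B_y(1))}\int_{B_y(1)}w^2 .
$$
Apply it to $w=v+\lambda^{-1}\sup_{B_y(1)}f$, and use that $v\in L^2(M)$ and $f\to0$.
\end{proof}

We also need to smooth $u$. The next lemma is a quantitative form of the approximation theorem in \cite{Wu}. We prove it by Richberg's method \cite{R}.

\begin{lemma}\label{smooth}
Let $u$ be locally semiconvex on an open set $U\subset M$. Let $h$, $l$ and $\tau>0$ be continuous functions on $U$. Suppose that almost everywhere $|\nabla u|\leq l$ and $\tr_P\nabla^2u\geq h$ for all $P$. Then there is $w\in C^\infty(U)$ with
\begin{equation}\label{s1}
|w-u|<\tau,\qquad|\nabla w|<l+\tau,\qquad\tr_P\nabla^2w>h-\tau\quad\text{for all }P.
\end{equation}
\end{lemma}

\begin{proof}
Consider first a coordinate ball with compact closure in a chart. Choose $A$ such that the measure $\nabla^2u+Ag$ is nonnegative near this closure, and let $u_\epsilon$ be the standard mollification of $u$. Since $du$ is bounded, $\nabla^2u_\epsilon+Ag$ differs by $O(\epsilon)$ from the mollification of this measure. The latter dominates the mollification of the absolutely continuous part. The sum of the $k$ lowest eigenvalues of a symmetric form is concave and monotone. On nonnegative forms, it changes by a factor $1+O(\epsilon)$ when the metric is evaluated at a point $\epsilon$ away. Hence $u_\epsilon$ satisfies (\ref{s1}) on the ball, with $\tau$ replaced by a number that tends to zero with $\epsilon$.

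Now take a locally finite family of such balls $B_i$, with smaller balls $B_i'\Subset B_i$ covering $U$. Let $\beta_i$ be smooth, with $|\beta_i|\leq1$, $\beta_i=1$ on $B_i'$ and $\beta_i=-1$ near $\partial B_i$. Choose first $0<\tau_i<\frac15\inf_{B_i}\tau$ and then $\epsilon_i$ so small that $|u_{\epsilon_i}-u|<\tau_i$ and
$$
w_i=u_{\epsilon_i}+3\tau_i\beta_i
$$
satisfies (\ref{s1}) on $B_i$. Define the regularized maximum $w(x)$ as the average of
$$
\max_{i:\,x\in B_i}\,(w_i(x)+\tau_is_i)
$$
over independent variables $s_i$ with a smooth even density supported in $[-1,1]$. Near $\partial B_i$ the $i$-th entry is smaller than $u$, while another entry is larger than $u$. So, locally, $w$ is a smooth convex function of finitely many $w_i$, whose partial derivatives are nonnegative and add up to one. Thus $\nabla w$ is a convex combination of the $\nabla w_i$, and $\nabla^2w$ dominates the same combination of the $\nabla^2w_i$. This proves (\ref{s1}).
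\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Choose $\lambda$ and $b$ with
$$
(k-1)(n-k)<\lambda<\lambda_1(M),\qquad\frac{n-1}{2}<b<k-1.
$$
Let $v$ be given by Lemma \ref{V}, and apply Proposition \ref{U} with $a=k-1$. Then $\varepsilon>0$, and almost everywhere
$$
\tr_P\nabla^2u+C(x)\,|\nabla^Pu|^2\geq\varepsilon.
$$
Since $u\geq\psi\to\infty$, the sublevel sets of $u$ are compact. We may therefore find a smooth convex function $\chi$ with $\chi'(u)\geq1$ and $\chi''(u(x))\geq C(x)\,\chi'(u(x))$ on $M$. The exhaustion $\chi(u)$ is locally semiconvex, and $\tr_P\nabla^2\chi(u)\geq\varepsilon$ almost everywhere. Lemma \ref{smooth} yields a smooth strictly $k$-convex exhaustion $F$.

After a small perturbation in the strong $C^2$ topology, $F$ is a Morse function. Its Hessian cannot be negative definite on a $k$-plane, so all its critical points have index at most $k-1$. By Morse theory \cite{Mi}, $M$ has the homotopy type of a CW complex of dimension at most $k-1$.

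Let $D$ be a regular sublevel set of $F$. The critical points of $-F$ have index at least $n-k+1$. So, up to homotopy, $M$ is obtained from $M\setminus D$ by attaching cells of dimension at least $n-k+1$. Hence $\pi_j(M,M\setminus D)=0$ for $j\leq n-k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sec}]
We may assume $\lambda_1(M)>0$, so that $M$ is noncompact. Let $k-1$ be the smallest integer larger than $\delta(M)$. If $k\geq n$, the claim holds because an open $n$-manifold has the homotopy type of a complex of dimension at most $n-1$. Otherwise $(k-1)(n-k)<\lambda_1(M)$, and Theorem \ref{A} applies.
\end{proof}

\begin{corollary}\label{PE}
Let $(M^n,g)$, $n\geq4$, be a conformally compact Einstein manifold of class $C^{3,\alpha}$ whose conformal infinity contains a metric of nonnegative scalar curvature. Then $\overline M$ has a handle decomposition with all handles of index at most $n-2$.
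\end{corollary}

\begin{proof}
Normalize $\Ric=-(n-1)$. The manifold is noncollapsed, and $\lambda_1(M)=\frac{(n-1)^2}{4}>n-2$ by \cite{Lee}. Let $F$ be given by Theorem \ref{A} with $k=n-1$. A defining function $\varrho$ of the boundary satisfies $\nabla^2\varrho^{-1}=\varrho^{-1}(g+o(1))$. So $\varrho^{-1}$ is strictly convex and has no critical points on a collar $\{\varrho\leq2\varrho_0\}$.

For large $A$, the function $G=A(\varrho^{-1}-\varrho_0^{-1})$ is less than $F-2$ on $\{\varrho=2\varrho_0\}$ and greater than $F+2$ on $\{\varrho=\varrho_0/2\}$. Replace $F$ on the collar by the regularized maximum of $F$ and $G$. We obtain a strictly $(n-1)$-convex function on $\{\varrho\geq\varrho_0/2\}\cong\overline M$ which equals $G$ near the boundary. A Morse perturbation gives the decomposition.
\end{proof}

\section{Minkowski inequality}

The function $\chi$ in the previous proof destroys the gradient bound for $u$. To keep this bound, we take $a$ slightly larger than $k-1$ and let the term $(a+1-k)t^2$ in (\ref{u1}) absorb the error.

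\begin{proposition}\label{W}
Under the assumptions of Theorem \ref{B}, for every $0<\epsilon<\varepsilon_k$ there is a smooth function $w$ on $M$ with
$$
|\nabla w|\leq1,\qquad\tr_P\nabla^2w\geq\epsilon\quad\text{for all }P.
$$
If $M$ is noncollapsed, then $w$ is an exhaustion.
\end{proposition}

\begin{proof}
Let $a=k-\frac9{10}$. Choose $\frac{n-1}{2}<b<a$, and $\lambda<\lambda_1(M)$ such that $\varepsilon=\frac\lambda a-(n-k)>\epsilon$. Let $u$ be given by Lemma \ref{V} and Proposition \ref{U}. With $\sigma=\sqrt{1-t^2}$, we have almost everywhere
\begin{align*}
\tr_P\nabla^2u&\geq\frac{\varepsilon}{\sigma^2}+\frac{1-\sigma^2}{10\,\sigma^2}-(1-\sigma)^2\\
&\geq\varepsilon+\frac{1-\sigma}{10\,\sigma^2}\left(10\sigma^3-10\sigma^2+\sigma+1\right).
\end{align*}
The cubic is positive on $[0,1]$, since it equals
$$
10\left(\sigma+\tfrac15\right)\left(\sigma-\tfrac35\right)^2+\tfrac{7}{25}-\tfrac15\sigma .
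$$
So $\tr_P\nabla^2u\geq\varepsilon$ and $|\nabla u|\leq1$. Apply Lemma \ref{smooth} with a small constant $\tau$, and divide by $1+\tau$. In the noncollapsed case $u\geq\psi\to\infty$, so $w$ is an exhaustion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $w$ be given by Proposition \ref{W}. On $\Sigma$ we have
$$
\Delta_\Sigma w=\tr_{T\Sigma}\nabla^2w+\langle H,\nabla w\rangle\geq\epsilon-|H|.
$$
Integrating over $\Sigma$ and using $|\nabla w|\leq1$ on $\partial\Sigma$, we get
$$
\epsilon\,\Vol(\Sigma)\leq\Vol(\partial\Sigma)+\int_\Sigma|H|.
$$
Letting $\epsilon\to\varepsilon_k$ proves (\ref{Mink}).

Suppose now that $M$ is noncollapsed and $\Sigma$ is closed. Let $\Sigma_s$ be the image of $\Sigma$ at time $s$ under the flow of the bounded vector field $-\nabla w$. The first variation formula gives
$$
\frac{d}{ds}\Vol(\Sigma_s)=-\int_{\Sigma_s}\tr_{T\Sigma_s}\nabla^2w\leq-\epsilon\,\Vol(\Sigma_s).
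$$
The speed is at most one, so the chain swept out between $\Sigma$ and $\Sigma_s$ has volume at most $\epsilon^{-1}\Vol(\Sigma)$. The cycles $\Sigma_s$ remain in a compact sublevel set of $w$, and their volume tends to zero. By the isoperimetric inequality of Federer and Fleming \cite{FF}, for large $s$ they bound chains whose volume tends to zero. Hence $\varepsilon_k\,\mathrm{FillVol}(\Sigma)\leq\Vol(\Sigma)$. Together with (\ref{Mink}), this proves (\ref{Fill}).
\end{proof}

\section{Splitting}

In this section, we assume $\frac{n+1}{2}\leq k\leq n-1$ and prove Theorem \ref{Split}. We will meet minimal objects which are not known to be smooth, so we use a notion from \cite{Wh}. A nonempty compact set $Z$ is a \emph{$(k,\eta)$-set} if the following holds. Whenever $\phi$ is $C^2$ and $\phi|_Z$ has a local maximum at $x$, there is $P\subset T_xM$ with
$$
\tr_P\nabla^2\phi(x)\leq\eta\,|\nabla\phi(x)|.
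$$
The image of a closed immersed $k$-manifold with $|H|\leq\eta$ is a $(k,\eta)$-set. The image of a closed minimal submanifold of dimension at least $k$ is a $(k,0)$-set.

More generally, let $V$ be a nonzero finite measure with compact support on the bundle of $k$-planes, such that
\begin{equation}\label{var}
\int\tr_P\nabla^2G\,dV\leq\eta\int|\nabla G|\,dV\qquad\text{for all }G\in C^2(M).
\end{equation}
Then the projection $Z$ of its support to $M$ is a $(k,\eta)$-set. Indeed, suppose that $\phi$ violates the definition at $x$. We may assume that $\phi(x)=0$ and, after subtracting $d^4(\cdot,x)$, that the maximum is strict. For small $\tau>0$, the function $G=(\phi+\tau)_+^3$, cut off outside a small ball about $x$, then contradicts (\ref{var}).

By \cite{FS}, there is a function $v>0$ with $\Delta v=-\lambda_1(M)\,v$. We fix it for the rest of the paper.

\begin{lemma}\label{test}
Let $Z$ be a $(k,\eta)$-set, $\rho=d(\cdot,Z)$ and $\varphi=(\cosh\rho)^{1-k}$. Then
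$$
\lambda_1(M)\leq\mu:=(k-1)(n-k+\eta).
$$
If equality holds, then $\varphi/v$ is constant. Otherwise,
\begin{equation}\label{t1}
\int_M\varphi^2\left|\nabla\ln\frac{\varphi}{v}\right|^2\leq(\mu-\lambda_1(M))\int_M\varphi^2.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Psi=\ln\cosh\rho=\min_{x\in Z}c(x,\cdot)$ is locally semiconcave. Let a $C^2$ function $\psi$ touch $\Psi$ from below at $y$, and let $x\in Z$ be a nearest point to $y$. Lemma \ref{key} applies and gives a function $\phi$ with $\phi\leq0$ on $Z$ and $\phi(x)=0$. So $e^{C\phi}|_Z$ has a local maximum at $x$, and for some $P$,
$$
\tr_P\nabla^2\phi+C\,|\nabla^P\phi|^2\leq\eta\,t.
$$
Comparing with (\ref{k1}), we find that at $y$,
$$
\Delta\psi\leq n-t^2-k(1-t^2)+\eta=n-k+\eta+(k-1)|\nabla\psi|^2.
$$
The same inequality follows for $\Psi$ at its points of twice differentiability, and then in the sense of distributions. In other words, $\varphi=e^{-(k-1)\Psi}$ satisfies $\Delta\varphi\geq-\mu\varphi$ weakly on $M$.

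For a Lipschitz cut-off function $\chi$, integration by parts now gives
\begin{align*}
\int_Mv^2\left|\nabla\frac{\chi\varphi}{v}\right|^2&=\int_M|\nabla(\chi\varphi)|^2-\lambda_1(M)\int_M\chi^2\varphi^2\\
&\leq\int_M\varphi^2|\nabla\chi|^2+(\mu-\lambda_1(M))\int_M\chi^2\varphi^2.
\end{align*}
Since $2(k-1)\geq n-1$, volume comparison shows that $\int_{\{r\leq R\}}\varphi^2=O(R)$. Take $\chi=1$ on $\{r\leq R\}$ and $\chi=0$ outside $\{r\leq2R\}$, with $|\nabla\chi|\leq1/R$. All the claims follow as $R\to\infty$.
\end{proof}

The next statement contains part (1) of Theorem \ref{Split}.

\begin{proposition}\label{rigid}
Suppose that $\lambda_1(M)\geq(k-1)(n-k)$ and that $M$ contains a $(k,0)$-set $Z$. Then $Z$ is a totally geodesic submanifold of dimension $k$, and $M$ is a hyperbolic tube over $Z$.
\end{proposition}

\begin{proof}
By Lemma \ref{test}, $\varphi$ is smooth and
\begin{equation}\label{r1}
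\Delta\varphi=-(k-1)(n-k)\,\varphi.
\end{equation}
So $\rho^2$ is smooth on $M$. The map $y\mapsto\exp_y(-\frac12\nabla\rho^2)$ sends $y$ to its nearest point in $Z$, and is a smooth retraction. Hence $Z$ is a connected smooth submanifold. Along $Z$ we have $\Delta\varphi=-(k-1)(n-\dim Z)$, so $\dim Z=k$.

The gradient lines of $\rho$ on $M\setminus Z$ extend the short geodesics normal to $Z$. Therefore every normal geodesic realizes the distance to $Z$ for all time, and the normal exponential map is a diffeomorphism. On $M\setminus Z$, equation (\ref{r1}) becomes
\begin{equation}\label{r2}
\Delta\rho=k\tanh\rho+(n-k-1)\coth\rho.
\end{equation}

Let $\gamma$ be the geodesic from $x\in Z$ in a unit normal direction $e$, and let $P=T_xZ$. Choose parallel orthonormal fields $E_1,\dots,E_{n-1}$ orthogonal to $\gamma$, with the first $k$ spanning $P$. On $[0,d]$, insert the fields
$$
\frac{\cosh s}{\cosh d}\,E_i\quad(i\leq k),\qquad\frac{\sinh s}{\sinh d}\,E_i\quad(i>k)
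$$
into the index form of $Z$. The index lemma gives
$$
\Delta\rho(\gamma(d))\leq k\tanh d+(n-k-1)\coth d-\frac{\langle H,e\rangle+\mathcal{I}_P}{\cosh^2d},
$$
with $\mathcal{I}_P$ as in (\ref{IP}). Here $\mathcal{I}_P\geq0$, because $P$ is orthogonal to $e$. By (\ref{r2}), $\langle H,e\rangle\leq0$ for every $e$. Thus $H=0$, and equality holds in the index lemma.

It follows that the fields above are the Jacobi fields of $Z$. Their initial conditions show that $Z$ is totally geodesic. They also give the differential of the normal exponential map on horizontal and on vertical vectors. So the metric is that of a hyperbolic tube.
\end{proof}

To find a $(k,0)$-set, we use the following form of the duality in \cite{HL}.

\begin{lemma}\label{dual}
Let $F$ be smooth on an open set $U\subset M$. Suppose that $D=\{F\leq0\}$ is compact and that $F$ is strictly $k$-convex on $\{-1\leq F\leq0\}$. If $H_k(\{F<0\},\mathbb{Z})\neq0$, then $D$ contains a $(k,0)$-set.
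\end{lemma}

\begin{proof}
Suppose that some $G\in C^2(M)$ is strictly $k$-convex on $D$. We may take it to be smooth. Let $\chi$ be smooth, convex and nondecreasing on $(-\infty,0)$, with $\chi=0$ on $(-\infty,-1]$ and $\chi(s)\to\infty$ as $s\to0$. Then $G+\chi(F)$ is a strictly $k$-convex exhaustion of $\{F<0\}$. By Morse theory, this contradicts the assumption on $H_k$.

So the linear space of functions $P\mapsto\tr_P\nabla^2G$, on the compact set of $k$-planes over $D$, does not meet the open cone of positive functions. By the Hahn-Banach theorem, it is annihilated by a probability measure $V$. This is (\ref{var}) with $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Split}(2)]
The manifold is noncompact and noncollapsed. If $k<n-1$, Theorem \ref{A} applies with $k+1$ in place of $k$. So in all cases $H_j(M,\mathbb{Z})=0$ for $j>k$. Assume that $H_k(M,\mathbb{Z})\neq0$. By Theorem \ref{A},
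$$
\lambda_1(M)=(k-1)(n-k).
$$
In view of Proposition \ref{rigid}, it suffices to find a $(k,0)$-set. A volume minimizing sequence of cycles may drift to infinity, so we proceed in three steps.

\emph{Step 1. There is $D_0$ such that for every $0<\eta\leq1$, some $(k,\eta)$-set $Z$ of diameter at most $D_0$ supports an integral $k$-cycle which is not null homologous in $M$.}

We use two standard consequences of the bounds on curvature and injectivity radius. First, by the monotonicity formula \cite{Si}, there is $c_1>0$ with the following property: an integral $k$-varifold with $|H|\leq1$ in $B_x(1)$, whose support contains $x$, has mass at least $c_1$ in this ball. Second, compactly supported integral $k$-cycles of sufficiently small mass are null homologous in $M$, see \cite{FF,G}.

Fix an integral cycle $T_0$ which is not null homologous. Let $\tilde r\geq0$ be smooth, with $|\tilde r-r|\leq1$ and $|\nabla\tilde r|\leq2$, and let $R_1$ be a large regular value of $\tilde r$. By \cite{FF}, the weighted mass
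$$
\int e^{\eta\tilde r/2}\,d\|T\|
$$
has a minimizer $T$ in the homology class of $T_0$ in the domain $\{\tilde r\leq R_1\}$. The minimum is bounded by a constant $m_0$ independent of $\eta$ and $R_1$. In the interior of the domain, $T$ has generalized mean curvature $|H|\leq\eta$.

If $x$ lies in the support of $T$ and $\tilde r(x)<R_1-2$, then $c_1e^{\eta(\tilde r(x)-2)/2}\leq m_0$. So for large $R_1$, the cycle $T$ splits into two cycles $T'$ and $T''$ with disjoint supports. The first is supported in $\{\tilde r\leq R_1/2\}$ and the second in $\{\tilde r\geq R_1-2\}$. The mass of $T''$ tends to zero as $R_1\to\infty$. Hence, for large $R_1$, the cycle $T'$ is homologous to $T_0$ in $M$.

A maximal $2$-separated subset of the support of $T'$ has at most $m_0/c_1$ points. So $T'$ is a sum of cycles with disjoint supports, each of diameter at most $D_0=6m_0/c_1$. One of them is not null homologous. It satisfies (\ref{var}), and we let $Z$ be its support.

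\emph{Step 2. The function $v$ is close to the model near $Z$.}

Recall the sharp gradient estimate \cite{LW2,L}: if $\Ric\geq-(n-1)$, then $|\nabla\ln v|\leq\delta(M)$. In our case $\delta(M)=k-1$. So
$$
\psi=-\frac1k\ln v\quad\text{satisfies}\quad|\nabla\psi|\leq\theta:=\frac{k-1}{k}.
$$
Since $\Delta\psi=\frac{\lambda_1(M)}{k}+k|\nabla\psi|^2$ is bounded, elliptic estimates in harmonic coordinates show that $|\nabla\psi|$ is uniformly continuous on $M$.

Let $\rho=d(\cdot,Z)$. We may scale $v$ so that $\psi$ vanishes at some point of $Z$. As $2(k-1)>n-1$, the integral $\int_M\varphi^2$ is bounded in terms of $n$ and $D_0$. So (\ref{t1}) gives, for each fixed $L'$,
$$
\int_{\{\rho\leq L'\}}\left|\nabla(\psi-\theta\ln\cosh\rho)\right|^2\leq C(L')\,\eta .
$$
The functions $\psi-\theta\ln\cosh\rho$ and $|\nabla\psi|-\theta\tanh\rho$ have a modulus of continuity independent of $\eta$, and $|\nabla\ln\cosh\rho|=\tanh\rho$ almost everywhere. Using the Neumann Poincar\'e inequality on balls and the noncollapsing, we conclude that for each fixed $L'$,
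\begin{equation}\label{d1}
\sup_{\{\rho\leq L'\}}\Big(\left|\psi-\theta\ln\cosh\rho\right|+\big||\nabla\psi|-\theta\tanh\rho\big|\Big)\to0\quad\text{as }\eta\to0.
\end{equation}

\emph{Step 3. For small $\eta$, the set $Z$ is enclosed by a $k$-convex barrier.}

Apply Proposition \ref{U} to $v$, with $\lambda=\lambda_1(M)$, $b=k-1$ and $a=k$. A maximum point $y$ for $x$ satisfies $\tanh d(x,y)\leq\theta$. Thus $d(x,y)\leq d_0$, where $\tanh d_0=\theta$, and
$$
\psi\leq u\leq\psi+d_0.
$$
As the curvature is bounded, (\ref{u1}) holds with a constant $C\geq1$, and it reads
\begin{equation}\label{d2}
\tr_P\nabla^2u+C\,|\nabla^Pu|^2\geq\frac{t^2-\frac{n-k}{k}}{1-t^2},\qquad t=|\nabla\psi(y)|.
\end{equation}
Since $n-k\leq k-2$, we have $\theta^2-\frac{n-k}{k}\geq\frac1{k^2}$. So we may fix $R>d_0$ with
$$
\theta^2\tanh^2(R-d_0)>\frac{n-k}{k}+\frac{1}{2k^2}.
$$
Put $L=R+(d_0+5)/\theta$ and $A=\theta R+d_0+1$.

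By (\ref{d1}), we can choose $\eta$ so small that on $\{\rho\leq L+d_0\}$ we have $|\psi-\theta\rho|\leq1$, and also $|\nabla\psi|^2>\frac{n-k}{k}+\frac{1}{2k^2}$ wherever $\rho\geq R-d_0$. Then
$$
u\leq A\ \text{ on }\{\rho\leq R\},\qquad u\geq A+3\ \text{ on }\{\rho=L\}.
$$
Moreover, (\ref{d2}) gives
$$
\tr_P\nabla^2e^{Cu}\geq\frac{C}{2k^2}\,e^{Cu}\quad\text{almost everywhere on }\{R<\rho<L\}.
$$
Apply Lemma \ref{smooth} to $e^{Cu}$ on $U=\{\rho<L\}$, with a function $h$ that is positive where $u\geq A+\frac12$ and with $\tau$ small. The resulting function $w$ is strictly $k$-convex on $\{w\geq e^{C(A+1)}\}$. The set $\{w\leq e^{C(A+2)}\}$ is a compact subset of $U$, and $w<e^{C(A+1)}$ on $Z$.

An affine function $F$ of $w$ therefore satisfies the assumptions of Lemma \ref{dual}, because $Z\subset\{F<0\}$ supports a nontrivial $k$-cycle. The lemma provides the required $(k,0)$-set.
\end{proof}

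\end{document}
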